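\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of global existence for the\\
two-dimensional axisymmetric Chaplygin gas with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Yin proved that small, compactly supported, axisymmetric
perturbations of a planar Chaplygin gas at rest remain smooth for all time.
We give a short proof that uses no pointwise decay in time. In a mass
coordinate, the mean specific volume of a disc solves a scalar radial wave
equation in \emph{four} space dimensions. We differentiate this equation
twice in time and apply one multiplier identity. The proof needs smallness
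only in the unweighted space $H^2(\R^2)$, and the theorem holds without
compact support.
\end{abstract}

\section{Introduction}

The isentropic Euler equations of a Chaplygin gas in the plane are
\begin{equation}\label{euler}
\p_t\rho+\dive(\rho u)=0,\qquad
\p_tu+u\cdot\nabla u+\frac{\nabla P(\rho)}{\rho}=0,\qquad
P(\rho)=2-\frac1\rho .
\end{equation}
Put $r=|x|$ and $x^\perp=(-x_2,x_1)$. We call $(\rho,u)$
\emph{axisymmetric} if
\[
\rho=\rho(t,r),\qquad u=f(t,r)\frac xr+g(t,r)\frac{x^\perp}r .
\]
The swirl $g$ carries the vorticity.

\begin{theorem}
There are absolute constants $\eta_0,C>0$ with the following property.
Let $(\rho_0,u_0)\in C^\infty(\R^2)$ be axisymmetric, with
\[
\eta:=\|(\rho_0-1,u_0)\|_{H^2(\R^2)}\le\eta_0 .
\]
Then \eqref{euler} has a unique smooth solution on $[0,\infty)\times\R^2$
with these data. It is axisymmetric and satisfies $|\rho-1|+|u|\le C\eta$.
\end{theorem}

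This contains Theorem~1.1 of Hou and Yin \cite{HY}. They assume that
$(\rho_0-1,u_0)$ has compact support and is small in a weighted norm
$\varepsilon$ of order $N\ge7$. Their $\varepsilon$ controls
$\|(\rho_0-1,u_0)\|_{L^2}+\|(\nabla\rho_0,\dive u_0,\curl u_0)\|_{H^1}$,
which is comparable to $\eta$ by Plancherel's theorem.

\paragraph{Previous results.}
For polytropic gases, small axisymmetric solutions generally blow up
\cite{A93}. For the Chaplygin gas, small irrotational solutions are global
by Alinhac's theorem on the null condition \cite{A01}. Radial flows with
variable entropy and no swirl were treated by Godin \cite{G} in three
dimensions and by Ding, Witt and Yin \cite{DWY} in two.

Hou and Yin \cite{HY} allowed swirl, and later also variable entropy
\cite{HY2}. The proof in \cite{HY} uses the scaling vector field, null
forms, Alinhac's ghost weight, separate weighted energies near and away from
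the light cone, a corrector defined by a nonlinear ODE, and $W^{1,3}$ bounds
on the vorticity. The simplest earlier proof that I know of is due to Wei,
Zhang and Zhao \cite{WZZ}. They pass to Lagrangian coordinates, study a
single wave equation with variable coefficients, and also allow large
angular velocities. The recent paper \cite{GY} lists \cite{HY,HY2,WZZ} as the
known global results with vorticity for compactly supported data.

\paragraph{What is new.}
Like \cite{WZZ}, we use a Lagrangian coordinate. Our unknown is the area of
a material disc divided by its mass. Its equation, \eqref{wave} below, has a
wave speed that depends on the unknown but not on its derivatives. Moreover,
Sobolev inequalities bound the first derivatives of the unknown by an
integrable function of the radius. The whole estimate therefore reduces to
one multiplier identity (Lemma~\ref{mult}) and to pointwise bounds on six
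explicit monomials, listed in \eqref{six}.

The only commutator is $\p_t$, and it is applied twice. There are no decay
rates, null-form estimates, time-dependent weights or decompositions of
space-time. No steady vortex or corrector is constructed, and the vorticity
equation is never used. As far as I know, the theorem under unweighted $H^2$
smallness is also new. It does not cover the large swirl of
\cite{WZZ}.\footnote{My description of \cite{WZZ} rests on its authors'
summary and on \cite{GY}, not on a line-by-line comparison.}

\paragraph{Sources of the tools.}
The multiplier is of Morawetz type \cite{Mo}; see \cite{MS} for variable
coefficients. The idea of combining such estimates with radial Sobolev
inequalities \cite{S} for quasilinear waves comes from Hidano, Wang and
Yokoyama \cite{HWY}, and in four dimensions from Liu and Wang \cite{LW}.
The gain of two dimensions on dividing by the radius is familiar from
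equivariant wave maps. All the estimates of this kind that we need are
proved below. We quote only the standard Sobolev embeddings in $\R^2$ and
the following classical local theory.

\paragraph{Local theory.}
Put $\tau=1/\rho$, $v=\tau-1$ and $U=(v,u)$. Then \eqref{euler} becomes
\begin{equation}\label{sym}
(\p_t+u\cdot\nabla)v=(1+v)\dive u,\qquad
(\p_t+u\cdot\nabla)u=(1+v)\nabla v .
\end{equation}
This is a symmetric hyperbolic system whose coefficients are affine in $U$.
Hence the following hold; see \cite[Chapter~4]{BCD} and
\cite[Chapter~2]{Ma}.
\begin{itemize}
\item[(L1)] Data in $C_c^\infty(\R^2)$ have a maximal smooth solution
$U\in\bigcap_kC([0,T^*);H^k)$. If $T^*<\infty$, then
$\int_0^{T^*}\|\nabla U\|_{L^\infty}\,dt=\infty$.
\item[(L2)] Suppose two smooth solutions agree at $t=0$ for $|x-x_0|<R$, and
one of them satisfies $|u|+|1+v|\le\Lambda$. Then they agree for
$|x-x_0|+\Lambda t<R$, as long as both exist.
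\end{itemize}
Until the last step of the proof, we assume that $(\rho_0-1,u_0)$ is
supported in some disc $r\le r_0$, and we work with the solution from (L1).
By (L2), $U$ is axisymmetric and vanishes for $r\ge r_0+t$. By the first
equation of \eqref{sym}, $\tau$ stays positive. The constants in $\ls$ and
$\approx$ are absolute. In particular, they depend neither on time nor on
$r_0$.

\section{Reduction to a wave equation in four dimensions}

Define $s\ge0$ and $V$ by
\[
s^2=2\int_0^r\rho(t,r')\,r'\,dr',\qquad V=\frac{r^2}{s^2}.
\]
Thus the disc of radius $r$ has mass $\pi s^2$. The function
$1/V=2\int_0^1\rho(t,\lambda r)\lambda\,d\lambda$ is smooth and positive up
to $r=0$, and $\p_rs=\rho\sqrt V>0$. So $(t,s)$ are smooth coordinates on
$[0,T^*)\times[0,\infty)$. Conservation of mass says that $s$ is constant
along particle paths.

\emph{From now on $\p_t$ is taken at fixed $s$.} It is therefore the
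material derivative, and
\begin{equation}\label{lag}
r_t=f,\qquad \p_s=\frac{\tau s}{r}\p_r,\qquad
f_t=\frac rs\tau_s+\frac{g^2}r,\qquad (rg)_t=0 .
\end{equation}
The last two equations are the radial and angular parts of the second
equation of \eqref{sym}.

Let $\Delta=\p_s^2+\frac3s\p_s$ be the radial Laplacian of $\R^4$. Since
$(s^2V)_s=2rr_s=2\tau s$, we have
\begin{equation}\label{tau}
\tau=V+\tfrac12sV_s,\qquad
\Delta V=\frac{2\tau_s}{s}=\frac{2\tau v_r}{r}.
\end{equation}
Set $\psi=V_t$, $\chi=V_{tt}$ and $h=2rg/s^2$. By \eqref{lag}, $h=h(s)$ does
not depend on time, $\psi=2rf/s^2$, and $\chi=2(f^2+rf_t)/s^2$. Hence
\begin{equation}\label{dict}
(\psi,h)=\frac{2V}{r}(f,g),\qquad
\chi=V\Big(\Delta V+\frac{2|u|^2}{r^2}\Big).
\end{equation}
In particular $h$ is smooth and compactly supported on $[0,\infty)$. The
last identity is our wave equation:
\begin{equation}\label{wave}
\boxed{\,V_{tt}-V\Delta V=\frac{V_t^2+h(s)^2}{2V}\,}
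\end{equation}
This is where the Chaplygin law matters. For a general pressure, the
coefficient of $\Delta V$ is $\rho^2P'(\rho)V$, which depends on $sV_s$
unless $\rho^2P'(\rho)$ is constant.

Put
\[
a=1/V,\qquad Q=\psi^2+h^2,\qquad L=a\p_t^2-\Delta .
\]
Then \eqref{wave} reads $LV=\frac12a^2Q$. Differentiating twice, with
$a_t=-a^2\psi$ and $Q_t=2\psi\chi$, gives
\begin{align}
L\psi&=2a^2\psi\chi-a^3Q\psi,\label{psi}\\
L\chi&=3a^2\psi\chi_t+2a^2\chi^2-a^3(6\psi^2+Q)\chi+3a^4Q\psi^2.\label{chi}
\end{align}
The swirl was a non-decaying source in \eqref{wave}. In these two equations
it is only a small coefficient.

For $r\ge r_0+t$, the difference $r^2-s^2$ equals the conserved number
$c=2\int_0^\infty(1-\rho)r'\,dr'$. So for each bounded subinterval of
$[0,T^*)$ there is an $S$ such that
\begin{equation}\label{ext}
V=1+c/s^2,\qquad \psi=\chi=0\qquad\text{for }s\ge S.
\end{equation}
This disposes of all boundary terms at infinity below.

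Finally, \eqref{wave} gives $(aQ)_t=2\psi\Delta V$, and thus
$s^3(aQ+V_s^2)_t=(2s^3\psi V_s)_s$. Hence the energy
\begin{equation}\label{H}
H:=\int_0^\infty(aQ+V_s^2)\,s^3ds=4\int_0^\infty(|u|^2+v^2)\,s\,ds
\end{equation}
is conserved. The second expression follows from $s^2aQ=4|u|^2$ and from
$4sv^2=s^3V_s^2+2(s^2(V-1)^2)_s$, which is a consequence of \eqref{tau}.

\section{Three lemmas}

We use the notation
\[
\|\phi\|^2=\int_0^\infty|\phi|^2s^3ds,\qquad
D\phi=\Big(\phi_t,\phi_s,\frac\phi s\Big),\qquad
w(s)=\frac1{s^{1/2}+s^{3/2}} .
\]
The weight $w$ is decreasing, and
\begin{equation}\label{w}
\int_0^\infty w\,ds=\pi,\qquad sw\le1,\qquad sw^2\le1,\qquad
w^2\le s^{-3/2}=w\Big(1+\frac1s\Big).
\end{equation}
The quantities to be estimated are
\[
Z=\big(|D\psi|^2+|D\chi|^2\big)^{1/2},\qquad
E(t)=H^{1/2}+\|Z(t)\|,\qquad
K(t)=\sup_{s>0}\Big(\frac{|\psi|+|V_s|}{w}+s^{3/2}|\chi|\Big).
\]
By smoothness and \eqref{ext}, $E$ and $K$ are finite and continuous on
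$[0,T^*)$. Since $\chi=\psi_t$,
\begin{equation}\label{Z}
|\psi|,\ |\chi|\le sZ,\qquad |\chi|,\ |\chi_t|\le Z .
\end{equation}

\begin{lemma}[Multiplier estimate]\label{mult}
Let $a$ and $\phi$ be smooth on $[0,T]\times[0,\infty)$, with
$\frac12\le a\le2$ and $\phi=0$ for large $s$. Then
\begin{multline*}
\|D\phi(T)\|^2+\int_0^T\|w^{1/2}D\phi\|^2dt\\
\ls\|D\phi(0)\|^2+\int_0^T\!\!\int_0^\infty
\Big(|L\phi|+(|a_t|+|a_s|)|D\phi|\Big)|D\phi|\,s^3ds\,dt .
\end{multline*}
\end{lemma}

\begin{proof}
Put $\Phi=s^{3/2}\phi$ and $q=3/(4s^2)$. Then
\[
s^{3/2}L\phi=a\Phi_{tt}-\Phi_{ss}+q\Phi,\qquad
e:=a\Phi_t^2+\Phi_s^2+q\Phi^2\approx s^3|D\phi|^2 .
\]
Let $b(s)=\frac1{2\pi}\int_0^sw$. Then $0\le b\le\frac12$, and $b/s\ge b'$
because $w$ decreases. The product rule and $q'=-2q/s$ give
\begin{align*}
2(\Phi_t+b\Phi_s)\,s^{3/2}L\phi
={}&\p_t\big(e+2ab\Phi_t\Phi_s\big)
-\p_s\big(2\Phi_t\Phi_s+b(e-2q\Phi^2)\big)\\
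&+b'e+2(b/s-b')q\Phi^2\\
&+(ba_s-a_t)\Phi_t^2-2ba_t\Phi_t\Phi_s .
\end{align*}
The density under $\p_t$ is comparable to $e$, since
$|2ab\Phi_t\Phi_s|\le b\sqrt a\,e\le e/\sqrt2$. The flux under $\p_s$ is
$O(e)=O(s)$ as $s\to0$. The second line is at least $we/(2\pi)$, and the
third is $O((|a_t|+|a_s|)e)$. Now integrate over $[0,T]\times(0,\infty)$.
\end{proof}

The next lemma uses two elementary facts. If $\phi\to0$ at infinity and
$k\ge0$, integrating $(\phi^2)_s$ from $s$ to $\infty$ gives
\begin{equation}\label{sob}
s^k|\phi(s)|^2\le2\int_0^\infty|\phi|\,|\phi_s|\,\sigma^kd\sigma .
\end{equation}
For $\phi=V$ or $\phi=\psi$, integrating the cross term $3s^2(\phi_s^2)_s$ by
parts gives
\begin{equation}\label{ell}
\|\Delta\phi\|^2=\|\phi_{ss}\|^2+3\|\phi_s/s\|^2 .
\end{equation}

\begin{lemma}[Pointwise bounds]\label{point}
Suppose that, at some time, $\frac12\le V\le2$ and $|\psi|+|h|\le\kappa w$
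with $\kappa\le1$. Then, at that time,
\[
|\Delta\psi|\ls Z,\qquad K\ls E+\kappa^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{psi}, \eqref{Z} and \eqref{w},
\[
|\Delta\psi|\ls|\chi_t|+w|\chi|+w^2|\psi|\le(1+sw+sw^2)Z\le3Z .
\]
Note that $\|\psi\|+\|V_s\|\ls H^{1/2}$. Applying \eqref{sob} with $k=3$ and
with $k=1$, and then \eqref{ell}, we get
\[
s^3(\psi^2+\chi^2)\ls E^2,\qquad
s\psi^2\le2\|\psi/s\|\,\|\psi_s/s\|\ls\|Z\|\,\|\Delta\psi\|\ls E^2 .
\]
Thus $|\psi|/w+s^{3/2}|\chi|\ls E$.

It remains to bound $V_s$. By \eqref{wave},
$|\Delta V|\ls|\chi|+\kappa^2w^2$. Since $\|w^2\|<\infty$ and
$w^2\le s^{-3/2}$,
\[
\|\Delta V\|+\sup_ss^{3/2}|\Delta V|\ls E+\kappa^2 .
\]
The bound on the first term, with \eqref{sob} and \eqref{ell}, gives
$s^3V_s^2\le2\|V_s\|\,\|V_{ss}\|\ls(E+\kappa^2)^2$. The bound on the second,
with $s^3V_s=\int_0^s\sigma^3\Delta V\,d\sigma$, gives
$s^{1/2}|V_s|\ls E+\kappa^2$. Hence $|V_s|/w\ls E+\kappa^2$.
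\end{proof}

\begin{lemma}[The data]\label{data}
If $\eta_0$ is small, then at $t=0$ we have $\frac12\le V\le2$,
$|\psi|+|h|\ls\eta w$ and $E\ls\eta$.
\end{lemma}

\begin{proof}
Since $H^2(\R^2)$ is an algebra embedded in $L^\infty$, we have
$\|U\|_{H^2}\ls\eta$ and $|U|\le\frac12$. By \eqref{tau},
$V=2s^{-2}\int_0^s\tau\sigma\,d\sigma$ is an average of $\tau$. So
$\frac12\le V\le\frac32$ and $|sV_s|=2|\tau-V|\le2$. It follows that
\[
s\approx r,\qquad |\phi_s|\approx|\phi_r|,\qquad
\|\phi\|\approx\|s\phi\|_{L^2(\R^2)},
\]
and \eqref{H} gives $H\ls\eta^2$.

We have $|u|\ls\eta r^{1/2}$, because $u$ vanishes at the origin and
$H^2\subset C^{1/2}$. We also have $|u|\ls\eta r^{-1/2}$, by \eqref{sob} in
the variable $r$ with $k=1$. Hence $|\psi|+|h|\ls|u|/r\ls\eta w$.

Put $B=|\nabla U|+|\nabla U|^2+|\nabla^2U|$. Then $\|B\|_{L^2}\ls\eta$, since
$H^1\subset L^4$. It suffices to show that $sZ\ls B$. By axisymmetry,
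\begin{equation}\label{grad}
|\nabla u|^2=f_r^2+g_r^2+|u|^2/r^2,\qquad
|\nabla^2v|^2=v_{rr}^2+v_r^2/r^2 .
\end{equation}
By \eqref{tau} and \eqref{dict}, $(\psi,h)=2V(f,g)/r$ and
$\chi=2V(\tau v_r/r+|u|^2/r^2)$. From these formulas we read off
\[
|\psi|+s|\psi_s|+s|\chi|\ls|\nabla U|,\qquad
|\chi|+s|\chi_s|+Q\ls|\nabla^2v|+|\nabla U|^2 .
\]
Differentiating \eqref{tau} in $t$ gives
$s\Delta\psi=2(\tau\dive u)_s=O(B)$. Since $s|\psi|\ls1$, equation
\eqref{psi} then yields
$s|\chi_t|\ls s|\Delta\psi|+|\chi|+Q\ls B$. This bounds all six components
of $sZ$.
\end{proof}

\section{Proof of the theorem}

\paragraph{Step 1: uniform bounds.}
Let $\delta\le1/(2\pi)$ be a small absolute constant, and take $\eta_0$ much
smaller than $\delta$. Lemmas~\ref{data} and~\ref{point} give $K(0)\ls\eta$
and $|h|\ls\eta w$. In particular $K(0)<\delta$ and $|h|\le\delta w$.

Suppose that $K\le\delta$ on $[0,T]$, where $T<T^*$. Since $V\to1$ at
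infinity,
\begin{equation}\label{V}
|V-1|\le\int_0^\infty|V_s|\,ds\le\pi K\le\tfrac12 .
\end{equation}
Hence $|a_t|+|a_s|\le4\delta w$. By \eqref{w}, we also have
$|\chi|\le\delta w(1+1/s)$ and $sQ\le2\delta^2sw^2\le2\delta^2\min(w,1)$.
Together with \eqref{Z}, this gives
\begin{equation}\label{six}
\begin{aligned}
|\psi\chi|,\ |\psi\chi_t|&\le\delta wZ,
&\qquad \chi^2&\le\delta w(1+1/s)|\chi|\le2\delta wZ,\\
Q|\psi|,\ Q|\chi|&\le sQZ\le2\delta^2wZ,
& Q\psi^2&\le sQ\,\delta wZ\le2\delta^3wZ .
\end{aligned}
\end{equation}
As $\psi^2\le Q$, these cover every term on the right of \eqref{psi} and
\eqref{chi}. So $|L\psi|+|L\chi|\ls\delta wZ$. Lemma~\ref{mult}, applied to
$\psi$ and to $\chi$, gives for $t\le T$
\[
\|Z(t)\|^2+\int_0^t\|w^{1/2}Z\|^2dt'
\ls\eta^2+\delta\int_0^t\|w^{1/2}Z\|^2dt' .
\]
The last integral is finite, so for small $\delta$ it can be absorbed on the
left. Since $H$ is conserved, we obtain
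\begin{equation}\label{main}
E(t)^2+\int_0^t\|w^{1/2}Z\|^2dt'\ls\eta^2 .
\end{equation}
Now apply Lemma~\ref{point} with $\kappa=K(t)+\sup_s|h|/w\le2\delta$. It gives
\[
K\ls\eta+(K+\eta)^2\ls\eta+\delta K .
\]
For small $\delta$ we conclude that $K\ls\eta$, and so $K\le\delta/2$ on
$[0,T]$.

By continuity, $K\le\delta$ on all of $[0,T^*)$. Therefore \eqref{main} and
$K\ls\eta$ hold there too. By \eqref{tau}, \eqref{dict} and \eqref{V},
\begin{equation}\label{sup}
|v|\le|V-1|+\tfrac12s|V_s|\ls\eta,\qquad
|u|\ls s(|\psi|+|h|)\ls\eta .
\end{equation}

\paragraph{Step 2: the solution is global.}
Suppose $T^*<\infty$, and choose $S$ as in \eqref{ext} for the interval
$[0,T^*)$. By Step~1, $s\approx r$, $|\phi_s|\approx|\phi_r|$ and
$|sV_s|\ls1$ on this interval. From \eqref{tau}, \eqref{wave}, and
\eqref{sob} with $k=2$,
\[
|\nabla v|\ls s|\Delta V|\ls s|\chi|+sQ\ls\|Z\|+1\ls1 .
\]
From \eqref{grad} and $(f,g)=s(\psi,h)/(2\sqrt V)$,
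\[
|\nabla u|\ls|\psi|+s|\psi_s|+|h|+s|h'| .
\]
The last two terms are bounded and independent of time. For $s\le S$, the
Cauchy--Schwarz inequality and $|\Delta\psi|\ls Z$ give
\[
s^3|\psi_s|=\Big|\int_0^s\sigma^3\Delta\psi\,d\sigma\Big|
\ls\|w^{1/2}Z\|\Big(\int_0^s\frac{\sigma^3}{w}\,d\sigma\Big)^{1/2}
\le C_S\,s^{9/4}\|w^{1/2}Z\| .
\]
Since $s^{-3/4}$ is integrable on $(0,S)$ and $\psi=0$ for $s\ge S$, it
follows that $|\psi|+s|\psi_s|\le C_S'\|w^{1/2}Z\|$ for all $s$. By
\eqref{main}, the right side belongs to $L^2(0,T^*)\subset L^1(0,T^*)$. Thus
$\int_0^{T^*}\|\nabla U\|_{L^\infty}dt<\infty$, which contradicts (L1).

So $T^*=\infty$. With \eqref{sup}, this proves existence and the stated
bound for compactly supported data, which includes the case of \cite{HY}.

\paragraph{Step 3: general data and uniqueness.}
Let $\zeta\in C_c^\infty(\R^2)$ be radial and equal to $1$ on the unit disc.
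The truncated data $\zeta(x/n)(\rho_0-1,u_0)$ have $H^2$ norm $\ls\eta$,
uniformly in $n\ge1$. After decreasing $\eta_0$, they therefore have global
smooth axisymmetric solutions $U^n$ satisfying \eqref{sup}. By (L2) with
$\Lambda=2$, we have $U^m=U^n$ on $\{|x|+2t<n\}$ whenever $m\ge n$. These
solutions patch together to a global smooth axisymmetric solution satisfying
\eqref{sup}. Uniqueness also follows from (L2). \qed

\end{document}
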